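\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{romexample}{Example}
\renewcommand{\theromexample}{\Roman{romexample}}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}

\begin{document}

\title[Twisted WZ-pairs and modular $q$-analogues]{Twisted Wilf-Zeilberger pairs and modular $q$-analogues of Ramanujan $1/\pi^k$-formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33D15, 33F10. Secondary: 11B65, 33C20}
\keywords{Basic hypergeometric series, eta quotient, $q$-analogues, $1/\pi$-series, Wilf-Zeilberger pair}

\begin{abstract}
Wilf-Zeilberger proofs are known for nineteen convergent rational Ramanujan-type series for $1/\pi^k$, and modular $q$-analogues for fourteen of them. We construct modular $q$-analogues of the other five, in one case after adding consecutive terms in pairs. Three are $1/\pi$-series of level $3$, a family for which no $q$-analogue seems to have been known. The remaining two are the series for $48/\pi^2$ and $384/\pi^2$. They answer two questions raised by Au; in particular, mock modularity can be avoided for $48/\pi^2$.
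\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's cubic theory of elliptic functions gives rise to the $1/\pi$-series of level $3$. Three of them, due to Chan, Liaw and Tan \cite{CLT}, are
\begin{align}
\sum_{n\geq0}\Big(\frac{-9}{16}\Big)^n\frac{(\frac12)_n(\frac13)_n(\frac23)_n}{(1)_n^3}(5n+1)&=\frac{4}{\sqrt3\,\pi},\label{c1}\\
\sum_{n\geq0}\Big(\frac{-1}{16}\Big)^n\frac{(\frac12)_n(\frac13)_n(\frac23)_n}{(1)_n^3}(51n+7)&=\frac{12\sqrt3}{\pi},\label{c2}\\
\sum_{n\geq0}\Big(\frac{1}{2}\Big)^n\frac{(\frac12)_n(\frac13)_n(\frac23)_n}{(1)_n^3}(6n+1)&=\frac{3\sqrt3}{\pi},\label{c3}
\end{align}
where $(a)_n=a(a+1)\cdots(a+n-1)$. This article is about $q$-analogues of these series and of
\begin{align}
\sum_{n\geq0}\Big(\frac{3^3}{4^3}\Big)^n\frac{(\frac12)_n^3(\frac13)_n(\frac23)_n}{(1)_n^5}(74n^2+27n+3)&=\frac{48}{\pi^2},\label{c4}\\
\sum_{n\geq0}\Big(\frac{-3^6}{4^6}\Big)^n\frac{(\frac12)_n(\frac13)_n(\frac23)_n(\frac16)_n(\frac56)_n}{(1)_n^5}(1930n^2+549n+45)&=\frac{384}{\pi^2},\label{c5}
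\end{align}
which were proved by Guillera \cite{Gui2} and Au \cite{Au1} respectively.

Let $0<q<1$. We use the standard notation $(a_1,\dots,a_r;q)_n$ of \cite{GR}. By a \emph{modular $q$-analogue} of a series $\sum t_n$ for $1/\pi^k$ we mean an identity $\sum_{n\geq 0}T_n(q)=M(q)$ with the following properties:
\begin{itemize}
\item $T_n\in\mathbb Q(q)$, and $T_{n+1}/T_n$ is a rational function of $q$ and $q^n$;
\item there is a constant $c\neq0$ such that $T_n(q)/(1-q)^k\to c\,t_n$ as $q\to1$, for every $n$;
\item $M(q)$ is an infinite product that is a modular form up to a power of $q$, with poles allowed at the cusps.
\end{itemize}

Such identities were found by Guo and Liu \cite{GL}, Guo and Zudilin \cite{GZ}, Guillera \cite{Gui3} and Chu \cite{Chu}, among others; see the survey in \cite{Cam}. The most extensive results are those of Au \cite{Au2}, who lifts Wilf-Zeilberger (WZ) seeds to the $q$-setting. To our knowledge, WZ-proofs have been published for nineteen convergent rational Ramanujan-type series. The table lists them by rate of convergence.
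\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 &\text{WZ-proofs}&\text{modular $q$-analogue known}&\text{this article}\\\hline
1/\pi&\text{\cite{Gui1}}&-1,\ \frac14,\ -\frac18,\ \frac1{64},\ -\frac14,\ \frac19,\ -\frac1{48},\ -\frac{27}{512}&-\frac9{16},\ -\frac1{16},\ \frac12\\
1/\pi^2&\text{\cite{Gui1,Gui2,Au1}}&-\frac14,\ \frac1{16},\ -\frac1{1024}&\frac{27}{64},\ -\frac{729}{4096}\\
1/\pi^3&\text{\cite{Au1}}&\frac1{64}&\\
1/\pi^4&\text{\cite{Au1}}&\frac1{4096},\ -\frac{27}{256}&
\end{array}
\]
For the rate $-1$ see \cite{GZ}. The other thirteen entries of the third column are covered by \cite[Examples I--XVIII]{Au2}.

The last column is left open in \cite{Au2}. That paper names the whole level $3$ family as a limitation of its method, and proposes a $q$-analogue of \eqref{c5} as a problem. For \eqref{c4}, Chen and Chu \cite{CC} found a $q$-analogue whose value involves a $_2\phi_1$-series, and the value of Au's $q$-analogue involves the mock theta function $\omega(q)$. Au suggests that mock modularity might be unavoidable there. Our main result fills the last column.

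\begin{theorem}\label{main}
With the polynomials $P_1,\dots,P_5$ given below, we have
\begin{equation}\label{q1}
\sum_{n\geq0}\frac{(-1)^nq^{n^2}P_1(q^{2n})(q;q^2)_{n+1}(-q;q^2)_{2n}(q^2,q^3,q^4;q^6)_n}{(q^4;q^4)_n(q^4;q^4)_{2n+1}(q^{12};q^{12})_n}
=\frac{(q^2;q^4)_\infty(q^6;q^{12})_\infty}{(q^4;q^4)_\infty(q^{12};q^{12})_\infty},
\end{equation}
\begin{equation}\label{q2}
\sum_{n\geq0}\frac{(-1)^nq^{3n^2}P_2(q^{6n})(q^3;q^6)_n^2(q^4,q^8;q^{12})_n(-1;q^6)_{2n}}{(1+q^{6n+3})(q^{12};q^{12})_n^2(q^6;q^6)_{2n}(-q;q^2)_{3n+2}(-q^3;q^6)_{n+1}}
=\frac{2(q^2,q^3,q^3,q^4;q^6)_\infty}{(q,q^5,q^6,q^6;q^6)_\infty},
\end{equation}
\begin{multline}\label{q3}
\sum_{n\geq0}\frac{q^{3n^2+3n}P_3(q^{6n})(q,q^2;q^3)_{2n}(q^3;q^6)_{2n}(-1;q^6)_n(-1;q^6)_{n+1}}{(q^3;q^3)_{2n+1}^2(q^6;q^6)_{2n+1}(-q^3;q^2)_{3n+2}(-q^3;q^6)_{n+1}}\\
=\frac{2(q^2,q^4,-q^6,-q^6;q^6)_\infty}{(-q^2,-q^4,q^6,q^6;q^6)_\infty},
\end{multline}
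\begin{equation}\label{q4}
\sum_{n\geq0}\frac{q^{n^2}P_4(q^{2n})(q;q^2)_n^6(-q;q^2)_n^4(-q;q^2)_{2n}(q^2;q^2)_{3n}}{(1+q^{2n}+q^{4n})(q^2;q^2)_n^3(q^2;q^2)_{2n}^3(-q^2;q^2)_n^2(-q^2;q^2)_{2n+1}^2}
=\frac{(q^2;q^4)_\infty^4}{(q^4;q^4)_\infty^4},
\end{equation}
\begin{multline}\label{q5}
\sum_{n\geq0}\frac{(-1)^nq^{3n^2}P_5(q^{2n})(q;q^2)_n^3(q;q^2)_{3n}(-q^2;q^4)_n^6(q^4;q^4)_{3n}}{(1+q^{4n}+q^{8n})(1+q^{2n+1})^3(q^4;q^4)_n^3(q^4;q^4)_{2n}^3(-q;q^2)_{3n+2}^2}\\
=\frac{(q;q^2)_\infty^2(-q^2;q^4)_\infty^4}{(-q;q^2)_\infty^2(q^4;q^4)_\infty^4}.
\end{multline}
These are modular $q$-analogues of \eqref{c1}--\eqref{c5} respectively, where the series $\sum t_n$ in \eqref{c3} is read as $\sum(t_{2n}+t_{2n+1})$. With this convention, all nineteen series in the table have a modular $q$-analogue.
\end{theorem}

The polynomials are
{\small
\begin{align*}
P_1(x)={}&1+qx+(q+q^2)x^2+q^3x^3+q^2x^4-q^3x^5-q^2x^6-(q^3+q^4)x^7-q^4x^8-q^5x^9,\\[2pt]
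P_2(x)={}&1+(4q+3q^3)x+(1+3q^2+7q^4+3q^6)x^2+(2q^3+6q^5+6q^7+q^9)x^3\\
&-(q^2+5q^4-5q^8-q^{10})x^4-(q^3+6q^5+6q^7+2q^9)x^5\\
&-(3q^6+7q^8+3q^{10}+q^{12})x^6-(3q^9+4q^{11})x^7-q^{12}x^8,\\[2pt]
P_3(x)={}&(1-x)(1-q^2x)(1-q^6x^2)^2(-qx;q^2)_3-q^4x(1+x)(1-qx)(1-q^2x)(1-q^3x^2)(1-q^9x^2)\\
&+x(1-q^2)(1+q^3x)(1+q^5x)(1-q^3x^2)\big((1-q^2x)(1-q^8x^2)-q^4x(1-q)(q-x)\big),\\[2pt]
P_4(x)={}&(1+q^2x^2)^2\big((1-x^3)(1-q^2x^5)-qx^3(1-x)^2\big)\\
&+x(1+x+x^2)(1-qx+q^2x^2)(1-qx)(1+qx^2)(1-q^2x^3),\\[2pt]
P_5(x)={}&\frac{(1+qx)^2(1+q^3x^3)^2}{q-x}\Big(q(1+qx)(1-x^2)(1-x^4)(1+qx^3)^2(1-qx^5)\\
&\hspace{11em}-x(1-x^6)(1+q^2x^2)(1-qx^3)(1-q^3x^5)\Big)\\
&+\frac{x^2(1+x^2+x^4)(1+q^2x^2)(1-qx^3)(1-q^3x^3)(1-q^5x^5)(1-q^4x^6)}{(1-qx)^2}.
\end{align*}}%
Both divisions in $P_5$ are exact. Up to powers of $q$, the five products in the theorem are eta quotients.

The five identities share one feature. We \emph{twist} a classical WZ-pair by extra symbols $(\zeta q^a;q^r)_m$, where $\zeta\neq1$ is a root of unity. As $q\to1$ these symbols leave only an exponential factor, but for fixed $q$ they matter in two ways. For \eqref{c1}--\eqref{c3}, a suitable twist makes it possible to lift Guillera's classical pairs \cite{Gui1}, which we do without passing through a seed. For \eqref{c4} and \eqref{c5}, we twist one parameter in the seed of Jackson's $_8\phi_7$-sum. The classical limit is then that of a smaller seed, while the summand gains a factor $q^{n^2}$ or $q^{3n^2}$. No such factor is present in the mock modular examples of \cite{Au2}.

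Our result has two limitations. We have not been able to remove the pairing of terms in \eqref{c3}. We also obtain nothing for series without a known WZ-proof, such as Ramanujan's series with linear factor $26390n+1103$.

Section~2 contains the analytic tools and a summation formula along lattice paths. Section~3 proves Theorem~\ref{main} in five examples.

\section{Twisted Wilf-Zeilberger pairs}

\subsection{Notation and basic properties}
Fix $0<Q<1$; in each example $Q$ will be a power of $q$. For $a\in\mathbb C$ write
\[
[a]=Q^{-a/2}-Q^{a/2},\qquad \{a\}=Q^{-a/2}+Q^{a/2},\qquad \iota=-\frac{\pi \mathrm i}{\log Q}.
\]
Then $Q^\iota=-1$, $[a\pm\iota]=\pm \mathrm i\{a\}$ and $\{a\pm\iota\}=\pm \mathrm i[a]$. All expansions below use only the rules
\begin{equation}\label{rules}
[a][b]=\{a+b\}-\{a-b\},\quad \{a\}\{b\}=\{a+b\}+\{a-b\},\quad [a]\{b\}=[a+b]+[a-b].
\end{equation}
In particular $[2a]=[a]\{a\}$, $[3a]=[a](\{2a\}+1)$ and $\{3a\}=\{a\}(\{2a\}-1)$.

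We say that a function of $k$ has \emph{degree $r$} if it equals $y^{-r/2}p(y)$, where $y=Q^k$ and $p$ is a polynomial of degree at most $r$. Such a function is zero if it vanishes at $r+1$ distinct values of $y$. If the coefficients of $y^{\pm r/2}$ vanish, it has degree $r-2$.

The next two lemmas are Guillera's technique of flawless WZ-pairs \cite{Gui4}, combined with the double periodicity argument of \cite[Example XIII]{Au2}. We state the first in terms of shift quotients, so that no $q$-gamma function has to be normalized.

\begin{lemma}\label{flaw}
Let $\delta>0$, and let $R(n,k),T(n,k),f(n,k),g(n,k)$ be meromorphic in $k$ for each integer $n\geq0$. Put $w_n(k)=\prod_{j=0}^{n-1}R(j,k)$. Suppose that $f(0,k)=0$ and
\begin{align}
R(n,k)T(n+1,k)&=T(n,k)R(n,k+\delta),\label{comp}\\
R(n,k)f(n+1,k)-f(n,k)&=T(n,k)g(n,k+\delta)-g(n,k).\label{WZ}
\end{align}
Suppose also that, locally uniformly outside a discrete set, $w_n(k)f(n,k)\to0$ and the series $S(k)=\sum_{n\geq0}w_n(k)g(n,k)$ converges. Then
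\[S(k)=T(0,k)S(k+\delta).\]
\end{lemma}
\begin{proof}
By \eqref{comp} and induction, $w_n(k)T(n,k)=T(0,k)w_n(k+\delta)$. Multiply \eqref{WZ} by $w_n(k)$ and sum over $n$. The left side telescopes to $0$.
\end{proof}

\begin{lemma}\label{liou}
Let $E(y)$ be meromorphic on $\mathbb C^\times$, with $E(Q^\delta y)=E(y)$. If every orbit $yQ^{\delta\mathbb Z}$ contains a point where $E$ is holomorphic, then $E$ is constant.
\end{lemma}
\begin{proof}
$E$ is a holomorphic function on the compact Riemann surface $\mathbb C^\times/Q^{\delta\mathbb Z}$.
\end{proof}

In our applications $R$, or a product of a fixed number of consecutive values of $R$, is a quotient of brackets whose arguments are linear in $n$. Define the \emph{slope} of a product of brackets as the sum of the absolute values of the coefficients of $n$. Both $|[a]|$ and $|\{a\}|$ are asymptotic to $Q^{-|\operatorname{Re}a|/2}$ as $|\operatorname{Re}a|\to\infty$. Hence, if the denominator has larger slope than the numerator, then
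\begin{equation}\label{gauss}
w_n(k)=O(Q^{\varepsilon n^2})\quad\text{for some }\varepsilon>0,
\end{equation}
locally uniformly outside a discrete set. Our $f$ and $g$ grow at most exponentially in $n$, so \eqref{gauss} gives the analytic hypotheses of Lemma~\ref{flaw}. By the maximum principle, a holomorphic factor that removes the poles of every term of $S$ also makes $S$ holomorphic.

\subsection{A summation along lattice paths}
Let $u\in\mathbb C^6$ satisfy $u_1+\dots+u_6=4$. The \emph{step} $(i,j)$ increases $u_i$ by $1$ and decreases $u_j$ by $1$. To this step we attach
\begin{equation}\label{abc}
\begin{aligned}
a(z)&=[u_i+z][u_i-z]\prod_{l}[2-u_j-u_l],&\qquad c&=[u_i-u_j+1],\\
b(z)&=[u_j-1+z][u_j-1-z],&\beta&=\prod_l[1-u_i-u_l],
\end{aligned}
\end{equation}
where $l$ runs over the four indices other than $i,j$. Along a path with steps $(i_N,j_N)$, $N\geq0$, we write $a_N,b_N,c_N,\beta_N$ for these quantities, computed at the point where step $N$ begins.

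\begin{proposition}\label{path}
Consider a path from $u$ whose steps form a periodic sequence, with $i_N\in\{4,5,6\}$, $j_N\in\{1,2\}$ and $i_0=4$. Let $v$ be obtained from $u$ by decreasing $u_{j_0}$ by $1$, and put
\[
H(z)=\frac{(Q^{v_5+z},Q^{v_5-z},Q^{v_6+z},Q^{v_6-z};Q)_\infty}{(Q^{1-v_1+z},Q^{1-v_1-z},Q^{1-v_2+z},Q^{1-v_2-z};Q)_\infty}.
\]
Assume that
\begin{itemize}
\item $u_3+u_4=1$ and $\operatorname{Re}u_5,\operatorname{Re}u_6>\frac12$;
\item $\beta_N\neq0$ for $N\geq1$, and no factor in the numerator or denominator of $H(u_4)$ vanishes;
\item \eqref{gauss} holds for $R(N,z)=a_N(z)/(b_N(z)\beta_{N+1})$.
\end{itemize}
Then
\begin{equation}\label{pathsum}
\sum_{N\geq0}c_N\prod_{M=0}^{N-1}\frac{a_M(z)}{b_{M+1}(z)\beta_{M+1}}=c_0\,\frac{H(z)}{H(u_4)}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that whenever $p_1+\dots+p_6=3$,
\begin{multline}\label{jack}
[2z+1]\Big([p_i+z][p_i-z-1]\prod_l[1-p_j-p_l]-[p_j+z][p_j-z-1]\prod_l[1-p_i-p_l]\Big)\\
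=[p_i-p_j]\Big(\prod_{m=1}^6[p_m+z]-\prod_{m=1}^6[p_m-z-1]\Big).
\end{multline}
The condition on the $p_m$ cancels the extreme coefficients on the right, so both sides have degree $4$ in $z$. They agree at $z=-p_i,-p_j$, and both change sign under $z\mapsto-1-z$. Hence they also agree at $z=p_i-1,\ p_j-1,\ -\frac12$. This proves \eqref{jack} for generic $p$, and by continuity for all $p$.

Let $u^{(N)}$ be the point where step $N$ begins, and set
\[
T(N,z)=\prod_{m=1}^6\frac{[u_m^{(N)}+z]}{[u_m^{(N)}-z-1]},\qquad
f(N,z)=\frac{\beta_N[2z+1]}{\prod_{m=1}^6[u^{(N)}_m-z-1]},\qquad g(N,z)=\frac{c_N}{b_N(z)}.
\]
With $\delta=1$, equation \eqref{comp} follows by cancelling equal brackets. Let $p$ be $u^{(N)}$ with its coordinate $j_N$ decreased by $1$. After multiplication by $b_N(z)\prod_m[p_m-z-1]$, equation \eqref{WZ} becomes \eqref{jack}. Finally $f(0,z)=0$, because $\beta_0$ contains the factor $[1-u_4-u_3]$.

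The left side of \eqref{pathsum} is $L(z)=b_0(z)S(z)$, a function of $y=Q^z$. Lemma~\ref{flaw} gives
\[
L(z)=L(z+1)\prod_{m=1}^6\frac{[v_m+z]}{[v_m-z-1]}.
\]
The factors with $m=3,4$ cancel, and the other four equal $H(z)/H(z+1)$. So $L/H$ is invariant under $y\mapsto Qy$.

The denominator of $H$ is divisible by every product $b_1\cdots b_N$. Thus $L/H$ can have poles only at zeros of the numerator of $H$, and there are none with $|\operatorname{Re}z|\leq\frac12$. By Lemma~\ref{liou}, $L/H$ is constant. At $z=u_4$ we have $a_0(z)=0$, so $L(u_4)=c_0$.
\end{proof}

Relation \eqref{jack} is not new. It expresses, in symmetric coordinates, the seed property of $\textsf{Dougall7F6}_q$ from \cite{Au2}, and an elliptic version is used in \cite{Spi}. The idea of summing WZ-relations along arbitrary lattice paths is found in \cite{Zei}.

\section{$q$-analogues of Ramanujan-type $1/\pi^k$ formulas: five examples}

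In Examples~\ref{e1}--\ref{e3}, condition \eqref{comp} follows by cancelling equal brackets, and $f(0,k)=0$ is visible from the definition. It remains to check \eqref{WZ} and \eqref{gauss}, and to evaluate $S$. Each of these examples gives an extension of its identity by one free parameter.

\begin{romexample}\label{e1}
We prove \eqref{q1}. Take $Q=q^2$, $\delta=1$ and
\begin{align*}
R&=\frac{[3n+1][3n+2]}{[6n+6]}\cdot\frac{[k+n+\hf]\{k-2n-\hf\}\{k-2n-\thf\}[3k-3n-\thf]}{[2k-4n-4][2k-4n-6][2k+2n+2]},\\
T&=-\frac{[k+n+\hf][2k-4n-2]\{3k+\thf\}}{[2k+2n+2]\{k-2n+\hf\}[3k-3n+\thf]},\\
f&=\frac{[6n]\{2k-n+1\}[2k-4n-2][2k-4n]}{\{k-2n+\hf\}[3k-3n+\thf]},\\
g&=-[3n+1]^2+\{3n\}\{2k-n-1\}-\{6n+2\}\{2k-4n-1\}.
\end{align*}
The numerator and denominator of $R$ have slopes $14$ and $16$, so \eqref{gauss} holds.

Write $u=2k-n$, $v=u+1$ and $g^*=-[3n+1]^2-\{3n\}\{v\}+\{6n+2\}\{v+3n\}$. For \eqref{WZ} it suffices to show
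\[
g(n,k)+Rf(n+1,k)=\frac{[2k-4n-2]}{[2k+2n+2]}\,g^*=f(n,k)+Tg(n,k+1).
\]
After clearing denominators and applying \eqref{rules}, these two equations read
\begin{align*}
[u-3n-2]\,g^*-[u+3n+2]\,g(n,k)&=[3n+1][3n+2]\{u\}\big([u]+[3n+1]\big),\\
\big([2v-3n]+[v]\big)g^*+\big([2v+3n]-[v]\big)g(n,k+1)&=[6n]\{v\}\big(\{2v\}-\{6n+2\}\big).
\end{align*}
Their left sides expand respectively to
\begin{gather*}
[3n+1]^2[3n+2]\{u\}+[2u]\big(\{1\}\{6n+2\}-\{3n\}\{3n+1\}\big),\\
\big(\{6n+2\}-2-[3n+1]^2\big)[2v]\{3n\}+[6n]\{v\}\big(\{2v\}-\{6n+2\}\big).
\end{gather*}
Both equations now follow from $\{1\}\{6n+2\}-\{3n\}\{3n+1\}=[3n+1][3n+2]$ and $[3n+1]^2=\{6n+2\}-2$.

The sum $S$ is a function of $y=q^{2k}$. The product
\[
H(y)=y\,\frac{(q^3/y^3,-q^3y^3;q^6)_\infty}{(q/y,-qy;q^2)_\infty\,(q^8/y^2,q^4y^2;q^4)_\infty}
\]
satisfies $H(y)=T(0,k)H(q^2y)$. The factor $(q^8/y^2,q^4y^2;q^4)_\infty$ removes the poles of every $w_n$. So $S/H$ can have poles only at $y=\zeta q^{2r+1}$ and $y=-\zeta q^{-2r-1}$, where $r\geq0$ and $\zeta$ is a primitive cube root of unity. This set contains no full orbit, and $S/H$ is constant by Lemmas~\ref{flaw} and~\ref{liou}.

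Since $R(0,\frac12)=0$, we have $S(\frac12)=g(0,\frac12)=-3[1]^2$. Therefore
\begin{equation}\label{par1}
S(k)=-3[1]^2\frac{H(y)}{H(q)},\qquad H(q)=\frac{3q\,(q^{12};q^{12})_\infty}{(q^4;q^4)_\infty(q^6;q^4)_\infty^2}.
\end{equation}
At $k=0$ we have $g(n,0)=-q^{-10n-3}(1-q^{2n+1})P_1(q^{2n})$, and \eqref{par1} is \eqref{q1} multiplied by $-q^{-3}(1-q^4)$.

As $q\to1$, $P_1(q^{2n})/(1-q)\to12(5n+1)$. Thus \eqref{q1} is a $q$-analogue of \eqref{c1}, with $c=3$.
\end{romexample}

In the next two examples $Q=q$ and $\delta=6$. We write $X=6n$, denote the second variable by $Y$, and put $y=q^Y$. When checking polynomial identities we may take $X$ to be a generic complex number.

\begin{romexample}\label{e2}
We prove \eqref{q2}. Put
\begin{gather*}
A=[2X+4][2X+8],\qquad D(X)=[2X]\{X-1\}\{X+1\}\{X+3\}^2,\\
B=(\{2X+2\}+1)\{X+1\}\{X+3\}^2,\qquad \varphi(X,Y)=2[Y+2]-[Y+2X],\\
d(Y)=[Y-X+3]\Big([Y-4X-6]+\big(\{4\}+1+2\{2X+2\}\big)[Y+2]\Big)-B[Y+2][Y+4].
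\end{gather*}
Define $\gamma$ by
\begin{equation}\label{2a}
[Y-X+3]\gamma(Y)=D(X)[Y+2X+6]\varphi(X,Y)-[Y+X+3]\{Y+2X\}d(Y).
\end{equation}
We have $\varphi(X,X-3)=-[X-1]\{3X-3\}/\{X-1\}$ and $d(X-3)=-B[X-1][X+1]$. So the right side of \eqref{2a} vanishes at $Y=X-3$, and $\gamma$ has degree $3$. Now let
\begin{align*}
R&=\frac{A}{D(X+6)}\cdot\frac{[Y+X+3][Y-X-3]\{Y+2X\}\{Y+2X+6\}}{[2Y+2X+12][Y+2X+6][Y+2X+12]},& f&=\frac{D(X)\varphi(X,Y)}{[Y-X+3]},\\
T&=\frac{[Y+X+3][Y+2][Y+4]\{Y+2X\}}{[2Y+2X+12][Y-X+3][Y+2X+6]},& g&=\frac{\gamma(Y)}{[Y+2X+6]}.
\end{align*}
With respect to $X$, the slopes in $R$ are $10$ and $12$, so \eqref{gauss} holds.

In view of \eqref{2a}, equation \eqref{WZ} is equivalent to
\begin{multline}\label{2b}
A\{Y+2X+6\}[Y-X+3]\varphi(X+6,Y)-[Y+2][Y+4]\gamma(Y+6)\\=[2Y+2X+12][Y+2X+12]d(Y).
\end{multline}
Both sides have degree $5$. By \eqref{2a}, the extreme terms of each side are those of $q^{\mp(3Y+4X+24)/2}d(Y)$ as $Y\to\pm\infty$. The difference therefore has degree $3$, and four values of $Y$ suffice.
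\begin{enumerate}
\item At $Y=-2$, use $\varphi(X+6,-2)=-[2X+10]$ and $d(-2)=[X-1][4X+8]$.
\item At $Y=-4$, use $d(-4)=-[X+1]\{2X+2\}\varphi(X+6,-4)$.
\item At $Y=-2X-6+\iota$ the first term of \eqref{2b} vanishes. The equation follows from
\[
\gamma(Y+6)=2\mathrm i\{6\}[2X]\{X+1\}\{X+3\}^2,\quad d(Y)=2\{2X+2\}\{2X+4\}\{X+1\}\{X+3\}^2.
\]
\item At $Y=-X-9$ we have $\gamma(Y+6)=D(X)[X+3](2[X+1]+[X-3])/[2X]$. After division by $[2X+6]$, the equation becomes
\begin{multline*}
A\{X-3\}\big(2[X+7]+[X+3]\big)+[6][X+3]\Big([5X+15]+\big(\{4\}+1+2\{2X+2\}\big)[X+7]\Big)\\
=[X+5][X+7]\{X+1\}\{X+3\}\big(2[2X]+[2X+8]+[2]+[6]\big).
\end{multline*}
By \eqref{rules}, both sides equal
\begin{multline*}
[6X+24]+2[6X+16]+2[4X+22]+2[4X+18]-2[4X+6]-2[4X+2]\\
+[2X+20]+[2X+16]-2[2X+12]-5[2X+8]-4[2X+4]-[2X]\\
-[2X-4]+2[2X-8]-[14]-2[10]-4[6]-3[2].
\end{multline*}
\end{enumerate}
This proves \eqref{WZ}.

The sum $S$ is a function of $y$, holomorphic for $0<|y|<1$. The product
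\[
H(y)=\frac{1+y}{y}\cdot\frac{(q^2y,q^4y;q^6)_\infty}{(q^6y;q^6)_\infty^2}
\]
has no zeros there and satisfies $H(y)=T(0,Y)H(q^6y)$. Hence $S/H$ is constant. Since $R(0,3)=0$, we have $S(3)=g(0,3)$, and this value can be read off from \eqref{2b} at $X=0$, $Y=-3$. We obtain
\begin{equation}\label{par2}
S(Y)=[6](\{2\}+1)\{1\}\{3\}^2\,\frac{H(y)}{H(q^3)}.
\end{equation}
At $Y=0$, equation \eqref{2a} gives
\begin{align*}
\frac{\gamma(0)}{[X+3]}={}&\{2X\}\big([4X+6]-[6]-2[2]\{2X+2\}\big)\\
&+\{X+1\}\{X+3\}^2\big([5X+5]+3[3X+3]+[X+5]+[X-3]\big),
\end{align*}
which is $q^{-4X-6}P_2(q^X)$. So \eqref{par2} at $Y=0$ is \eqref{q2} multiplied by $q^{-9/2}(1+q)(1+q^3)^2$.

As $q\to1$, $P_2(q^{6n})/(1-q)\to16(51n+7)$. Thus \eqref{q2} is a $q$-analogue of \eqref{c2}, with $c=1$.
\end{romexample}

\begin{romexample}\label{e3}
We prove \eqref{q3}. This time put
\begin{gather*}
A=[X+1][X+2][X+4][X+5],\qquad D(X)=[X][X+3]\{X+1\}\{X+3\}^2\{X+5\},\\
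\varphi(X,Y)=[Y+2X+2]+[Y+2]-[Y],\\
\begin{aligned}
d(Y)={}&\{X+3\}\{X+5\}[Y+2]\big([X+2][Y+2X+8]+[1][Y-X+1]\big)\\
&-[X+1][X+2]\{Y-X\}[Y+2X+9].
\end{aligned}
\end{gather*}
Define $\gamma$ by
\begin{equation}\label{3a}
\{Y-X\}\gamma(Y)=D(X)[Y+2X+6]\varphi(X,Y)+[Y+2X+3]\{Y+X\}d(Y).
\end{equation}
We have
\[
\varphi(X,X+\iota)=\mathrm i\{X\}\frac{\{3X+3\}}{\{X+1\}},\qquad d(X+\iota)=-\{X+3\}\{X+5\}\{3X+6\}[2X+6].
\]
So the right side of \eqref{3a} vanishes at $Y=X+\iota$, and $\gamma$ has degree $3$. Let
\begin{align*}
R&=\frac{A}{D(X+6)}\cdot\frac{[Y+2X+3][Y+2X+9]\{Y+X\}\{Y-X\}}{[Y+2X+6][Y+2X+12][Y+X+6][Y+X+9]},& f&=D(X)\varphi(X,Y),\\
T&=\frac{[Y+2X+3][Y+2][Y+4]\{Y+X\}}{[Y+2X+6][Y+X+6][Y+X+9]\{Y-X+6\}},& g&=\frac{\{Y-X\}\gamma(Y)}{[Y+2X+6]}.
\end{align*}
The slopes in $R$ are again $10$ and $12$.

In view of \eqref{3a}, equation \eqref{WZ} is equivalent to
\begin{multline}\label{3b}
[Y+2][Y+4]\gamma(Y+6)-A[Y+2X+9]\{Y-X\}\varphi(X+6,Y)\\=[Y+2X+12][Y+X+6][Y+X+9]d(Y).
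\end{multline}
The extreme terms of each side are those of $\pm q^{\mp(3Y+4X+27)/2}d(Y)$ as $Y\to\pm\infty$. As before, four values suffice.
\begin{enumerate}
\item At $Y=-2$, use $\varphi(X+6,-2)=[X+7]\{X+5\}$ and $d(-2)=-[X+1][2X+4][2X+7]$.
\item At $Y=-4$, use $d(-4)=-[X+1][2X+5]\varphi(X+6,-4)$.
\item At $Y=-2X-9$ the term containing $A$ vanishes, and
\[
\gamma(Y+6)=\frac{[1][3]D(X)}{\{X+1\}},\qquad d(Y)=[1][2X+5][2X+7]\{X+3\}^2\{X+5\}.
\]
\item At $Y=-X-6+\iota$ we have $d(Y)=-\{3\}\{X+3\}[4X+12]$ and
\[
\varphi(X+6,Y)=\mathrm i(\{2\}-1)\{X+6\},\qquad \gamma(Y+6)=-\frac{D(X)}{[X]}\varphi(X+6,Y).
\]
The equation reduces to $\{X+1\}\{X+2\}\{X+4\}\{X+5\}-A=2\{1\}\{3\}\{2X+6\}$, which follows from \eqref{rules}.
\end{enumerate}
This proves \eqref{WZ}.

Now $y^{3/2}S$ is a function of $y$, holomorphic for $0<|y|<1$. The function
\[
H(y)=y^{-3/2}(1+y)(1-q^3y)\frac{(q^2y,q^4y;q^6)_\infty}{(q^6y;q^6)_\infty^2}
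\]
has no zeros there and satisfies $H(y)=T(0,Y)H(q^6y)$. So $S/H$ is constant.

To find the constant, divide by $\{Y\}$ and let $Y\to\iota$. For $n\geq1$ the product $w_n$ is divisible by $\{Y\}^2$, so only the term $n=0$ survives. In that term $\gamma(Y)=[Y+3]d(Y)$, and the limit of $S/\{Y\}$ is $-\{3\}^2\{5\}[6]$. Consequently
\begin{equation}\label{par3}
S(Y)=q^{-17/2}(1+q^3)(1+q^5)(1-q^6)\frac{(-q^6;q^6)_\infty^2}{(-q^2,-q^4;q^6)_\infty}\,H(y).
\end{equation}
Since $\varphi(X,0)=[X+2]\{X\}$, equation \eqref{3a} gives
\[
\gamma(0)=D(X)[X+2][2X+6]+[2X+3]d(0)=q^{-(9X+23)/2}P_3(q^X).
\]
So \eqref{par3} at $Y=0$ is \eqref{q3} multiplied by $q^{-17/2}(1+q^5)(1-q^6)^2$.

As $q\to1$,
\[
\frac{P_3(q^{X})}{(1-q)^4}\to8(X+3)^3\Big((2X+1)+\frac{(X+1)(X+2)(2X+3)}{4(X+3)^3}(2X+7)\Big).
\]
Hence the $n$-th term of \eqref{q3}, divided by $1-q$, tends to the sum of the terms of index $2n$ and $2n+1$ in \eqref{c3}.
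\end{romexample}

The last two examples use Proposition~\ref{path}. The path is divided into blocks $n=0,1,2,\dots$ of three steps, which increase $u_6,u_5,u_4$ in this order. At the start of block $n$ we have
\[u_3=\hf,\qquad u_4=u_5=u_6=n+\hf.\]
We omit the first two steps of block $0$. The path therefore starts with $i_0=4$ at $(u_3,u_4,u_5,u_6)=(\frac12,\frac12,\frac32,\frac32)$, as the proposition requires. The quotient of consecutive terms in \eqref{pathsum} is
\begin{equation}\label{quot}
\frac{a_N}{c_N}\cdot\frac{c_{N+1}}{b_{N+1}\beta_{N+1}}.
\end{equation}
We write the three terms of block $n$ as $\kappa_n\Pi_1,\ \kappa_n\Pi_2,\ \kappa_n\Pi_3$. In both examples $\Pi_1$ and $\Pi_2$ vanish at $n=0$, so the same expressions also describe the shortened block $0$.

\begin{romexample}\label{e4}
We prove \eqref{q4}. Let $Q=q^2$ and $h=n+\frac12$. Block $n$ starts at
\[u_1=1-2n-\iota,\qquad u_2=1-n+\iota,\]
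and its steps are $(6,1),(5,2),(4,1)$. At $z=0$, the quantities \eqref{abc} are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
c&a&b\beta\\\hline
\mathrm i\{3n+\hf\}&-\mathrm i[2n+1]^2[3n]\{2n+\hf\}&-\mathrm i\{\hf\}[n][4n]^2\\
-\mathrm i\{2n+\hf\}&\mathrm i[h]^2\{h\}[3n+1]\{\hf\}^2&\mathrm i\{n\}\{h\}[2n]^2[2n+1]\\
\mathrm i\{3n+\thf\}&-\mathrm i[2n+1]^2[3n+2]\{2n+\thf\}&-\mathrm i\{\hf\}[n][4n+2]^2
\end{array}
\]
For every $z$, the columns $a$ and $b\beta$ have total slopes $23$ and $25$, so \eqref{gauss} holds. Also $\beta_N\neq0$ for $N\geq1$.

By \eqref{quot} we may take
\begin{gather*}
\Pi_1=\frac{\{3n+\hf\}[n]^2\{n\}^3\{2n+1\}^2}{\{\hf\}},\qquad
\Pi_2=\frac{[h][3n]\{2n+\hf\}^2\{2n+1\}^2}{\{\hf\}},\\
\Pi_3=(\{2n\}+1)(\{2n+1\}-1)[h]\{2n+\hf\}[3n+1],\\
\frac{\kappa_{n+1}}{\kappa_n}=\frac{\{2n\}+1}{\{2n+2\}+1}\cdot\frac{[h]^3\{h\}\{2n+\hf\}\{2n+\thf\}[3n+1][3n+2][3n+3]}{[n+1][2n+2]^5\{2n+2\}^2\{2n+3\}^2}.
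\end{gather*}
The rules \eqref{rules} give $\Pi_1+\Pi_2=\{2n+1\}^2([3n][5n+1]-[n]^2)$. Hence
\[\Pi_1+\Pi_2+\Pi_3=q^{-12n-3}P_4(q^{2n}).\]
Comparing consecutive quotients, we see that the sum of block $n$ is a constant multiple of the $n$-th term $T_n$ of \eqref{q4}.

Here $v=(-1-\iota,\iota,\frac12,\frac12,\frac32,\frac32)$, so Proposition~\ref{path} gives
\[
\sum_{n\geq0}T_n=T_0\frac{H(0)}{H(\frac12)}
=\frac{(1-q+q^2)(1-q^2)^2}{(1+q^2)^2}\cdot\frac{(q^3;q^2)_\infty^4(-q,-q^3,-q^3,-q^5;q^2)_\infty}{(q^2,q^4,-q^2,-q^4;q^2)_\infty^2}.
\]
This simplifies to the right side of \eqref{q4}.

As $q\to1$, $P_4(q^{2n})/(1-q)^2\to4(74n^2+27n+3)$. Thus \eqref{q4} is a $q$-analogue of \eqref{c4}, with $c=\frac13$.
\end{romexample}

\begin{romexample}\label{e5}
We prove \eqref{q5}. Let $Q=q^4$ and $s=\frac n2+\frac14$. At the start of block $n$, the coordinates $u_1,u_2$ are $2-3s$ and $\frac32-3s$, in this order for even $n$ and in the opposite order for odd $n$. Every step decreases the larger of the two, so the steps have period $6$. This time we twist the variable $z$. At $z=\iota$, the quantities \eqref{abc} are
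\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
c&a&b\beta\\\hline
{[5s-1]}&\{2s\}^2[3n][3s-\hf][s]^2&-\{3s-1\}^2[s-\hf][n][2n]^2\\
{[5s-\hf]}&\{2s\}^2[3n+1][3s][s+\hf][s-\hf]&-\{3s-\hf\}^2[s][n][2n][4s]\\
{[5s]}&\{2s\}^2[3n+2][3s+\hf][s]^2&-\{3s\}^2[s+\hf][n][4s]^2
\end{array}
\]
For every $z$, the columns $a$ and $b\beta$ have total slopes $21$ and $24$, so \eqref{gauss} holds. Again $\beta_N\neq0$ for $N\geq1$.

By \eqref{quot} we may take
\begin{gather*}
\Pi_1=\frac{[5s-1]\{3s-\hf\}^2\{3s\}^2\{s\}^3[n][2n]}{[s-\hf]},\qquad
\Pi_2=-\frac{[5s-\hf][3s-\hf][3n]\{2s\}\{3s\}^2\{s\}^2}{[s-\hf]},\\
\Pi_3=\frac{(\{2n\}+1)\{2s\}[3n+1][3s-\hf][3s][5s]}{[s]^2},\\
\frac{\kappa_{n+1}}{\kappa_n}=-\frac{\{2n\}+1}{\{2n+2\}+1}\cdot\frac{\{2s\}^3[3s-\hf][3s][3s+\hf][3n+1][3n+2][3n+3]}{\{s+\hf\}^3\{3s+\hf\}^2\{3s+1\}^2\{3s+\thf\}^2[n+1]^3[2n+2]^3}.
\end{gather*}
Since $Q^s=q^{2n+1}$, the $\Pi_j$ correspond to the three products in the definition of $P_5$, and
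\[\Pi_1+\Pi_2+\Pi_3=q^{-25n-13/2}P_5(q^{2n}).\]
As before, the sum of block $n$ is a constant multiple of the $n$-th term $T_n$ of \eqref{q5}.

Here $v=(-\frac34,-\frac14,\frac12,\frac12,\frac32,\frac32)$, so Proposition~\ref{path} gives
\[
\sum_{n\geq0}T_n=T_0\frac{H(\iota)}{H(\frac12)}
=\frac{(1+q^2)(1-q^3)(1-q^4)(1-q^5)}{(1-q)(1+q)^5(1+q^3)^2}\cdot\frac{(-q^6;q^4)_\infty^4(q^3,q^7;q^2)_\infty}{(-q^5;q^2)_\infty^2(q^4,q^8;q^4)_\infty^2}.
\]
This simplifies to the right side of \eqref{q5}.

As $q\to1$,
\[
\frac{P_5(q^{2n})}{(1-q)^2}\to128n(70n+9)+360(3n+1)(6n+1)=8(1930n^2+549n+45).
\]
Thus \eqref{q5} is a $q$-analogue of \eqref{c5}, with $c=\frac1{48}$. This completes the proof of Theorem~\ref{main}.
\end{romexample}

\begin{thebibliography}{99}

\bibitem{Au1} K. C. Au, \emph{Wilf-Zeilberger seeds and non-trivial hypergeometric identities}, arXiv:2312.14051.

\bibitem{Au2} K. C. Au, \emph{$q$-analogues of Wilf-Zeilberger seeds and Ramanujan $1/\pi^k$-formulas}, arXiv:2403.04555.

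\bibitem{Cam} J. M. Campbell, \emph{$q$-analogues of $\pi$-formulas due to Ramanujan and Guillera}, arXiv:2509.05897.

\bibitem{CLT} H. H. Chan, W.-C. Liaw and V. Tan, \emph{Ramanujan's class invariant $\lambda_n$ and a new class of series for $1/\pi$}, J. London Math. Soc. 64 (2001), 93--106.

\bibitem{CC} X. Chen and W. Chu, \emph{$q$-Analogues of Guillera's two series for $\pi^{\pm2}$ with convergence rate $27/64$}, Int. J. Number Theory 17 (2021).

\bibitem{Chu} W. Chu, \emph{$q$-series reciprocities and further $\pi$-formulae}, Kodai Math. J. 41 (2018), 512--530.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Gui1} J. Guillera, \emph{On WZ-pairs which prove Ramanujan series}, arXiv:0904.0406 (with an addendum of 2019).

\bibitem{Gui2} J. Guillera, \emph{A new Ramanujan-like series for $1/\pi^2$}, arXiv:1003.1915.

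\bibitem{Gui3} J. Guillera, \emph{WZ pairs and $q$-analogues of Ramanujan series for $1/\pi$}, with an appendix by W. Zudilin, arXiv:1803.08477.

\bibitem{Gui4} J. Guillera, \emph{The WZ method and flawless WZ pairs}, 2025.

\bibitem{GL} V. J. W. Guo and J.-C. Liu, \emph{$q$-Analogues of two Ramanujan-type formulas for $1/\pi$}, J. Difference Equ. Appl. 24 (2018).

\bibitem{GZ} V. J. W. Guo and W. Zudilin, \emph{Ramanujan-type formulae for $1/\pi$: $q$-analogues}, arXiv:1802.04616.

\bibitem{Spi} V. P. Spiridonov, \emph{Short proofs of the elliptic beta integrals}, Ramanujan J. 13 (2007).

\bibitem{Zei} D. Zeilberger, \emph{Closed form (pun intended!)}, Contemp. Math. 143 (1993).

\end{thebibliography}

\end{document}
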